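\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Saff}{S_{\mathrm{aff}}}
\newcommand{\Sat}{\dot{\mathcal{S}}}
\newcommand{\Bern}{\dot{\Theta}}
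\newcommand{\Ub}{\overline{U}}

\begin{document}

\title{Centers of parahoric--Hecke algebras without intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathbf G$ be a connected reductive group over a non-archimedean local field whose residue field has $q$ elements. We give a short proof of Boumasmoud's description of the centers of the parahoric--Hecke algebras of $\mathbf G$ over $\Z[q^{-1}]$, and of the compatibility between the twisted Bernstein and Satake isomorphisms. The proof uses neither the Bernstein relation nor intertwining operators. It works over every commutative ring in which $q$ is invertible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The representations of a $p$-adic group that have vectors fixed by a compact open subgroup are governed by the Hecke algebra of that subgroup. At a special maximal parahoric level this algebra is commutative, and the Satake transform describes it \cite{HR10,HV15}. At other parahoric levels one describes its center instead. That center matters in arithmetic because it contains the test functions for Shimura varieties with parahoric level structure \cite{Hai09,Hai14}.

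The model result is Bernstein's: the center of an Iwahori--Hecke algebra is a ring of Weyl group invariants \cite{Lus89,HKP10,Ros15}. Boumasmoud \cite{Bou21} established it for all reductive groups and all parahoric levels, with coefficients in $\Z[q^{-1}]$. The purpose of this paper is to prove his theorem directly from the standard double coset decompositions and the Iwahori--Matsumoto relations.

\subsection{Main results}

Let $G=\mathbf G(F)$ be a connected reductive group over a non-archimedean local field $F$ with residue field of cardinality $q$. Let $B=MU$ be a minimal parabolic subgroup, $W$ the relative Weyl group, and $\fa$ an alcove in the apartment of $M$, with a special vertex $a_\circ$. As in \cite{Bou21}, fix a compact open subgroup $M^\flat$ of $M$ containing the parahoric subgroup of $M$. For a facet $\cF\subset\overline\fa$ with parahoric subgroup $K_\cF$, put $K_\cF^\flat=M^\flat K_\cF$. Put also $I=K_\fa^\flat$ and $\Lambda=M/M^\flat$.

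Let $A$ be any commutative $\Z[q^{-1}]$-algebra, and write $\cH_C(A)$ for the Hecke algebra of a compact open subgroup $C\subset G$. The group $W$ acts on $\cR=A[\Lambda]$ by the dot-action. The ring of invariants $\cR^{\dot W}$ has a basis of orbit sums $r_m$, indexed by the monoid $\Lambda^-$ of antidominant elements (\S\ref{ss:dot}). The twisted Bernstein homomorphism $\Bern\colon\cR\to\cH_I(A)$ is the algebra homomorphism that sends each $m\in\Lambda^-$ to $\one_{ImI}$ (\S\ref{s:bern}).

\subsubsection{Centers of parahoric--Hecke algebras}

\begin{maintheorem}\label{thm:center}
Let $\cF\subset\overline\fa$ be a facet and $J=K_\cF^\flat$. The map
\[
\cR^{\dot W}\longrightarrow Z(\cH_J(A)),\qquad r\longmapsto \Bern(r)*_I\one_J,
\]
is an isomorphism of $A$-algebras. Its inverse is the twisted Satake transform
\[
\Sat_\cF(z)=\sum_{m\in\Lambda}\Big(\int_U z(um)\,du\Big)\,m,\qquad \operatorname{vol}(U\cap J)=1 .
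\]
In particular, the elements $\Bern(r_m)*_I\one_J$, for $m\in\Lambda^-$, are an $A$-basis of the center.
\end{maintheorem}

For $A=\Z[q^{-1}]$ this is the main theorem of \cite[\S6.4]{Bou21}. The proof there transfers the Bernstein relation and the normalized intertwiners from \cite{Lus89}, and identifies a localization of $\cH_I$ with a skew group ring. It then shows that this ring is Azumaya, applies a theorem on the centers of corners $eRe$ of an Azumaya algebra $R$, and descends to $\Z[q^{-1}]$. Haines \cite[Theorem 3.1.1]{Hai09} had treated unramified groups over $\C$, also by means of intertwiners. Other approaches over $\C$ rely on the Bernstein center or on types \cite{Hai14,BG22}. We never invert the index $[J:I]$, which is why $A$ can be arbitrary.

\subsubsection{Compatibility of the Satake and Bernstein isomorphisms}

\begin{maintheorem}\label{thm:compat}
Let $\cF\subset\overline{\cF'}\subset\overline\fa$ be facets, $J=K^\flat_\cF$ and $J'=K^\flat_{\cF'}$. The following is a commutative diagram of isomorphisms of $A$-algebras:
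\[
\begin{tikzcd}[column sep=huge]
Z(\cH_J(A)) \arrow{r}{\Sat_\cF} & \cR^{\dot W}\arrow{d}{\Bern}\\
Z(\cH_{J'}(A))\arrow{u}{-*_{J'}\one_J} & Z(\cH_I(A))\arrow{l}{-*_I\one_{J'}}
\end{tikzcd}
\]
If $\cF=\{a_\circ\}$, then $\cH_J(A)$ is commutative, and $\Sat_\cF$ is the twisted Satake homomorphism, characterized by $\one_{UJ}*_Jh=\Sat_\cF(h)\cdot\one_{UJ}$.
\end{maintheorem}

For $A=\Z[q^{-1}]$ this is \cite[\S6.5]{Bou21}; the split complex case at Iwahori and hyperspecial level goes back to Dat \cite{Dat99}. In that case Savin \cite{Sav12} gave a very short proof of both theorems; see also Luo \cite{Luo26} for the hyperspecial level. Both authors take the Bernstein relation as an input, and Savin also uses the Weyl invariance of the Satake transform. We assume neither.

\subsubsection{Coefficients in $\Z$}

\begin{maincorollary}\label{cor:Z}
The elements $\Bern(r_m)*_I\one_J$, for $m\in\Lambda^-$, are a $\Z$-basis of $Z(\cH_J(\Z))$. Thus $\Sat_\cF$ identifies $Z(\cH_J(\Z))$ with the ring of dot-invariant elements of $\Z[\Lambda]$.
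\end{maincorollary}

At a special vertex this is the integral Satake isomorphism of \cite{HV15} and \cite[\S5.2]{Bou21}. It is a complement, and is not used in the proofs of the two theorems.

\subsection{The method and its sources}

The proof of Theorem \ref{thm:center} has two steps.

\emph{Invariants are central} (Proposition \ref{prop:central}). One count of cosets gives the trace of $\one_{ImI}$ on the universal unramified principal series. By the linear independence of characters, this forces $\cR^{\dot W}$ to act by scalars.

\emph{Nothing else is central} (Proposition \ref{prop:orbit}). A central element $z\neq0$ of $\cH_J(A)$ satisfies
\[
z*_I\one_{IgI}*_I\one_J=\one_J*_I\one_{IgI}*_Iz .
\]
We take $g$ far from all the walls of the Weyl chambers and evaluate at one point, where each side reduces to a single term. This shows that the support of $\Sat_\cF(z)$ contains a whole $W$-orbit. So $z$ is determined by the antidominant coefficients of $\Sat_\cF(z)$, and the first step already realizes every choice of these.

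Several ingredients are borrowed. The use of the universal principal series to construct $\Bern$ is due to Bernstein and to \cite{CK98,HKP10}, and Proposition \ref{prop:free} is a variant of \cite[Lemma 1.6.1]{HKP10}. The trace in the first step is a Hecke algebra form of the classical computation of the Jacquet module of a principal series \cite{BZ77,Cas80}, and testing centrality on generic characters is an idea of \cite{BD84}. Formula \eqref{eq:section} is, at hyperspecial level, the key point of \cite{Sav12}. At Iwahori and pro-$p$ Iwahori level it is a known technique to examine the longest elements in the support of a central function \cite{Ros13,Vig14,Gao18}. We are not aware of an earlier version of the second step for general parahoric levels.

\section{Background from Bruhat--Tits theory}

\subsection{Notations}
\begin{itemize}
\item $p$ is the residue characteristic of $F$. Its powers are units in $A$.
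\item $\mathbf S$ is a maximal split torus of $\mathbf G$. The groups $M$ and $N$ are the $F$-points of its centralizer and normalizer, and $W=N/M$.
\item $\Phi$ is the set of indivisible relative roots, with root groups $U_\alpha$. The positive roots are those of $U$, and $\Ub$ is opposite to $U$.
\item $\delta_\alpha(m)=|\det(\operatorname{Ad}(m)\mid\operatorname{Lie}U_\alpha)|_F\in q^\Z$ for $m\in M$, and $\delta=\prod_{\alpha>0}\delta_\alpha$. One has $\delta_{-\alpha}=\delta_\alpha^{-1}$.
\item $\cA$ is the apartment of $\mathbf S$ in the reduced building. An element $m\in M$ acts on it by a translation $\nu(m)$, with $\langle\nu(m),\alpha\rangle=-\operatorname{val}\alpha(m)$ when $m\in\mathbf S(F)$.
\item $M_1$ is the unique parahoric subgroup of $M$, and $\tW=N/M^\flat\supset\Lambda$. We use the same letter for an element of $\tW$ and for a representative in $N$.
\item $\cF\subset\overline\fa$ is a facet and $J=K_\cF^\flat$. We do not assume that $a_\circ\in\overline\cF$.
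\item $T_x=\one_{IxI}$ and $q_x=|IxI/I|$ for $x\in\tW$. The symbol $*$ alone denotes convolution for the Haar measure giving $I$ volume $1$.
\end{itemize}

\subsection{Standard facts}\label{ss:facts}

We use the following structure theory.

\begin{enumerate}
\item[(BT1)] The group $\Lambda$ is abelian and finitely generated. One has $\tW=\Waff\rtimes\Omega$, where $\Omega$ is the stabilizer of $\fa$ and is abelian. The group $\Waff$ acts faithfully on $\cA$, as the Coxeter group generated by the set $\Saff$ of reflections in the walls of $\fa$. The $s\in\Saff$ that fix $\cF$ generate a finite group $W_\cF$, and $\tW=\Lambda\rtimes W_{a_\circ}$.
\item[(BT2)] $G=\bigsqcup_{x\in\tW}IxI=\bigsqcup_{x\in\tW}UxI$ and $J=\bigsqcup_{\sigma\in W_\cF}I\sigma I$.
\item[(BT3)] Extend the length $\ell$ to $\tW$ by $\ell(\tau x)=\ell(x)$ for $\tau\in\Omega$. Then $T_x*T_y=T_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and $T_s*T_s=q_sT_1+(q_s-1)T_s$ for $s\in\Saff$. Every $q_x$ is a power of $p$.
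\item[(BT4)] The product map $U\times M\times\Ub\to G$ is injective. Every $N$-conjugate $I'$ of $I$ factors as $(I'\cap U)M^\flat(I'\cap\Ub)$. The groups $I'\cap U$ and $I'\cap\Ub$ are the products, in any order, of the $I'\cap U_\alpha$ with $\alpha>0$ and $\alpha<0$ respectively. If $\langle\nu(m),\alpha\rangle\le0$, then $m(I'\cap U_\alpha)m^{-1}\subset I'\cap U_\alpha$.
\end{enumerate}

For $M^\flat=M_1$ these facts come from \cite[\S\S6--7]{BT72}, \cite[\S5.2]{BT84} and \cite{HR08,Ric16}. See also \cite[\S3]{Vig16} for a survey, and \cite[Theorem 2.1]{Vig16} for the Iwahori--Matsumoto relations (BT3).

The case of a general $M^\flat$ follows formally. The finite group $D=M^\flat/M_1$ acts on $\cA$ by translations, hence trivially. So it lies in the abelian group $\Omega$ and centralizes $\Waff$; that is, it is central in $N/M_1$. Thus $M^\flat$ is normal in $N$, and it normalizes each $K_\cF$. The double cosets for $K_\fa^\flat$ are the unions of the $D$-orbits of double cosets for $K_\fa$. Convolution with the central element $\sum_{d\in D}\one_{dK_\fa}$ is a ring homomorphism $\cH_{K_\fa}(\Z)\to\cH_{K_\fa^\flat}(\Z)$ which sends $\one_{K_\fa xK_\fa}$ to $T_x$. So (BT1)--(BT3) follow on dividing by $D$, and (BT4) on multiplying by $M^\flat$.

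We identify $W$ with $W_{a_\circ}$ and write $w(m)=wmw^{-1}$. A translation with a fixed point is trivial, so (BT1) gives
\begin{equation}\label{eq:meet}
W_\cF\cap\Lambda=\{1\}.
\end{equation}
The Bruhat order on $\tW$ is defined as usual: $x'\le x$ if $x'$ is obtained by deleting some of the $s_i$ from a reduced expression $x=\tau s_1\cdots s_k$, with $\tau\in\Omega$ and $s_i\in\Saff$. Only finitely many elements lie below a given one, and anything below an element of $W_\cF$ lies in $W_\cF$.

\subsection{Dominance and the dot-action}\label{ss:dot}

Let $\Lambda^-$ be the monoid of all $m\in\Lambda$ with $\langle\nu(m),\alpha\rangle\le0$ for every $\alpha>0$. Each $W$-orbit in $\Lambda$ meets $\Lambda^-$, and does so only once. Indeed, if $m$ and $w(m)$ are both antidominant, they have the same image under $\nu$. The commutator $w(m)m^{-1}\in\Waff$ then acts trivially on $\cA$, so it is $1$.

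Fix once and for all $t\in\mathbf S(F)$ with $|\alpha(t)|_F<1$ for every $\alpha>0$. For $\lambda\in\Lambda$ and large $n$ we have $t^n\lambda\in\Lambda^-$, so $\Lambda^-$ generates the group $\Lambda$. Since $\nu(t)$ is regular,
\begin{equation}\label{eq:regular}
w(t)\,w'(t)^{-1}\text{ has infinite order in $\Lambda$ whenever }w\ne w'.
\end{equation}

The dot-action is given on $m\in\Lambda$ by
\[
\dot w(m)=c(m,w)\,w(m),\qquad
c(m,w)=\Big(\frac{\delta(w(m))}{\delta(m)}\Big)^{1/2}=\prod_{\alpha<0,\ w\alpha>0}\delta_\alpha(m)\in q^\Z .
\]
The first formula for $c$ shows that this is an action on $\cR$ by algebra automorphisms. The second says that $c(m,w)$ is the modulus of conjugation by $m$ on $\Ub\cap w^{-1}Uw$.

Let $W_m$ be the stabilizer of $m$. The elements $\dot w(m)$, for $m\in\Lambda^-$ and $w\in W/W_m$, form a basis of $\cR$ which the dot-action permutes. Hence the sums
\[
r_m=\sum_{w\in W/W_m}\dot w(m)\qquad(m\in\Lambda^-)
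\]
form an $A$-basis of $\cR^{\dot W}$. The only antidominant element occurring in $r_m$ is $m$, with coefficient $1$.

\section{Preliminaries on Hecke algebras}

\subsection{Change of level}

Let $C\subset G$ be a compact open subgroup. If $f$ is right $C$-invariant, and $f'$ is left $C$-invariant with compact support, set
\[
(f*_Cf')(x)=\sum_{y\in G/C}f(y)f'(y^{-1}x).
\]
The algebra $\cH_C=\cH_C(A)$ consists of the compactly supported $C$-bi-invariant functions $G\to A$, with the product $*_C$. Over $\Z$ the products $*_C$ are scalar multiples of one convolution, so they associate with one another, and this persists over $A$. We write $\cH=\cH_I$ and view its elements as finitely supported functions on $\tW$. Note that $\cH_J\subset\cH$ as $A$-modules.

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item[(i)] The map $\zeta\mapsto\zeta*\one_J$ is an algebra homomorphism $Z(\cH)\to Z(\cH_J)$.
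\item[(ii)] If $z\in Z(\cH_J)$ and $h\in\cH$, then $z*h*\one_J=\one_J*h*z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\zeta*\one_J=\one_J*\zeta$ is $J$-bi-invariant. For $k\in\cH_J$ we have
\[
(\zeta*\one_J)*_Jk=\zeta*k=k*\zeta=k*_J(\one_J*\zeta).
\]
This gives centrality, and taking $k=\zeta'*\one_J$ gives multiplicativity.

(ii) The two sides are $z*_Jk$ and $k*_Jz$ for $k=\one_J*h*\one_J\in\cH_J$.
\end{proof}

\subsection{Leading terms}

\begin{lemma}\label{lem:lead}
For all $g,x\in\tW$,
\[
T_g*T_x\in p^{\N}\,T_{gx}+\sum_{x'<x}\Z\,T_{gx'},\qquad
T_x*T_g\in p^{\N}\,T_{xg}+\sum_{x'<x}\Z\,T_{x'g},
\]
where $p^\N=\{1,p,p^2,\dots\}$.
\end{lemma}
\begin{proof}
For a reduced expression $x=\tau s_1\cdots s_k$ we have $T_g*T_x=T_{g\tau}*T_{s_1}*\cdots*T_{s_k}$. By (BT3), $T_y*T_s$ is either $T_{ys}$ or $q_sT_{ys}+(q_s-1)T_y$. Expand from left to right. Exactly one term keeps all the $s_i$, and its coefficient is a power of $p$. Every other term omits some $s_i$. The second formula is symmetric.
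\end{proof}

\begin{lemma}\label{lem:average}
For each $x\in\tW$ there are units $e_\sigma,e'_\sigma\in A^\times$ such that, for all $h\in\cH$,
\[
(h*\one_J)(x)=\sum_{\sigma\in W_\cF}e_\sigma\,h(x\sigma),\qquad
(\one_J*h)(x)=\sum_{\sigma\in W_\cF}e'_\sigma\,h(\sigma x).
\]
\end{lemma}
\begin{proof}
We have $T_y*\one_J=e\,\one_{IyJ}$, where $e$ is the size of the fibers of the map of transitive $I$-sets $IyI/I\to IyJ/J$. It divides $q_y$, so it is a unit. By (BT2) and Lemma \ref{lem:lead}, $IyJ=\bigsqcup_{\sigma\in W_\cF}Iy\sigma I$, and this contains $x$ exactly when $y\in xW_\cF$. The first formula follows by linearity, and the second is symmetric.
\end{proof}

\section{The twisted Bernstein homomorphism}\label{s:bern}

\subsection{The universal unramified principal series}

Let $\cM$ be the module of finitely supported functions $U\backslash G/I\to A$. By (BT2), its elements can also be viewed as functions on $\tW$, and the $v_x=\one_{UxI}$ form a basis. The algebra $\cH$ acts on the right by convolution. The algebra $\cR$ acts by left translation, $m\cdot v_x=v_{mx}$, and the two actions commute. Since $\tW=\Lambda\rtimes W$, the $v_w$ with $w\in W$ form an $\cR$-basis. For $h\in\cH$ put
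\[
\widehat h=v_1*h\in\cM,\qquad\text{so that}\qquad \widehat h(x)=\sum_{y\in UI/I}h(y^{-1}x).
\]
The next lemma says that large spheres approximate horospheres.

\begin{lemma}\label{lem:limit}
Let $h\in\cH$, $x\in\tW$ and $w\in W$. If $g=wt^n$ with $n$ large enough, then
\[
(T_g*h)(gx)=\widehat h(x).
\]
\end{lemma}
\begin{proof}
The left side is the sum of $h(y^{-1}x)$ over $y\in g^{-1}IgI/I$. With $I'=w^{-1}Iw$, (BT4) gives
\[
g^{-1}Ig=U_n\cdot M^\flat\cdot t^{-n}(I'\cap\Ub)t^n,\qquad U_n=t^{-n}(I'\cap U)t^n .
\]
For large $n$ the last factor lies in $I$, so $g^{-1}IgI=U_nI$. The groups $U_n$ increase to $U$, and the sum defining $\widehat h(x)$ has only finitely many nonzero terms.
\end{proof}

\begin{proposition}\label{prop:free}
One has $\widehat{T_x}\in p^\N v_x+\sum_{x'<x}\Z\,v_{x'}$ for all $x\in\tW$. Consequently $h\mapsto\widehat h$ is an isomorphism of right $\cH$-modules $\cH\to\cM$.
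\end{proposition}
\begin{proof}
Compute each value $\widehat{T_x}(x')$ by Lemma \ref{lem:limit}, and apply Lemma \ref{lem:lead}. The map is therefore triangular, with units on the diagonal.
\end{proof}

For $r\in\cR$, define $\Bern(r)\in\cH$ by $v_1*\Bern(r)=r\cdot v_1$, as in \cite{Bou21}. Then
\begin{equation}\label{eq:theta}
v_1*\Bern(r)*h=r\cdot\widehat h\qquad(h\in\cH),
\end{equation}
so $\Bern$ is an algebra homomorphism. It is compatible with changing the ring $A$.

\subsection{Diagonal entries}

For $h\in\cH$, define a matrix $\rho(h)$ over $\cR$ by $v_w*h=\sum_{w'\in W}\rho(h)_{w,w'}\cdot v_{w'}$. The map $\rho$ is an algebra homomorphism, and it is injective by Proposition \ref{prop:free}.

\begin{lemma}\label{lem:diag}
If $m\in\Lambda^-$, then $\rho(T_m)_{w,w}=\dot w(m)$ for all $w\in W$, and $\Bern(m)=T_m$.
\end{lemma}
\begin{proof}
Put $Y=m(I\cap\Ub)m^{-1}\supset I\cap\Ub$. By (BT4),
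\[
ImI=(I\cap U)mI\qquad\text{and}\qquad Im^{-1}I=(I\cap\Ub)m^{-1}I=m^{-1}YI .
\]
We must evaluate $v_w*T_m$ on $\Lambda w=w\Lambda$. Its value at a point $x$ is the number of $I$-cosets in $UwI\cap xIm^{-1}I$. Put $U'=w^{-1}Uw$ and $\Ub'=w^{-1}\Ub w$. For $\mu\in M$ we get
\[
(v_w*T_m)(w\mu m)=\#\{uI\in YI/I:\ \mu u\in U'I\}.
\]
By (BT4), each $u\in Y$ is a product $u_1u_2$ with $u_1\in Y\cap U'$ and $u_2\in Y\cap\Ub'$, and $U'I=U'M^\flat(I\cap\Ub')$. Factorizations in $U'M\Ub'$ are unique. Hence $\mu u=(\mu u_1\mu^{-1})\,\mu\,u_2$ lies in $U'I$ if and only if $\mu\in M^\flat$ and $u_2\in I$. So the count is zero unless $\mu\in M^\flat$, and in that case it is
\[
|(Y\cap U')I/I|=[\,m(I\cap\Ub\cap U')m^{-1}:I\cap\Ub\cap U'\,]=c(m,w).
\]
Thus the component of $v_w*T_m$ in $\cR v_w$ is $c(m,w)v_{wm}=\dot w(m)\cdot v_w$.

Finally, $v_1*T_m$ is supported on $UImI=UmI$. It therefore equals $v_m$, that is, $\Bern(m)=T_m$.
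\end{proof}

\subsection{Invariants act by scalars}

\begin{proposition}\label{prop:central}
If $r\in\cR^{\dot W}$, then $\rho(\Bern(r))$ is the scalar matrix $r$. In particular $\Bern(r)\in Z(\cH)$.
\end{proposition}
\begin{proof}
It is enough to treat the basis elements $r_m$, so we may assume $A=\Z[q^{-1}]$. Let $\chi\colon\Lambda\to\C^\times$ be a character, extended to a ring homomorphism $\cR\to\C$. Applying $\chi$ to matrix entries gives a representation $\pi_\chi=\chi\circ\rho\circ\Bern$ of the abelian group $\Lambda$ on $\C^{|W|}$. Put it in triangular form, with characters $\psi_1,\dots,\psi_{|W|}$ on the diagonal. By Lemma \ref{lem:diag},
\[
\sum_i\psi_i(m)=\operatorname{tr}\pi_\chi(m)=\sum_{w\in W}\chi(\dot w(m))\qquad(m\in\Lambda^-).
\]
Distinct characters of a monoid are linearly independent, and $\Lambda^-$ generates $\Lambda$. So the $\psi_i$ are the characters $\chi\circ\dot w$, counted with multiplicity.

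Suppose that the numbers $\chi(\dot w(t))$ are pairwise distinct. Then $\pi_\chi(t)$ has simple eigenvalues, so $\pi_\chi$ is the direct sum of the $\chi\circ\dot w$. As $r$ is invariant, $\pi_\chi(r)$ is the scalar $\chi(r)$.

Such $\chi$ are dense in $\operatorname{Hom}(\Lambda,\C^\times)$. This follows from \eqref{eq:regular}, because evaluation at an element of infinite order is nonconstant on each connected component. Hence every character kills the entries of $\rho(\Bern(r))-r\cdot\mathrm{Id}$, and these entries are zero. The last assertion follows because $\rho$ is injective.
\end{proof}

\section{The twisted Satake transform}

\subsection{The transform at parahoric level}

For $z\in\cH_J$ and $m\in\Lambda$, the integral in Theorem \ref{thm:center} means the finite sum $\sum_{u\in(U\cap J)\backslash U}z(um)=(\one_{UJ}*_Jz)(m)$. The index $d=[U\cap J:U\cap I]$ is a power of $p$, since compact subgroups of $U$ are pro-$p$, and
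\begin{equation}\label{eq:hat}
\widehat z=d\,(\one_{UJ}*_Jz).
\end{equation}
Thus $\Sat_\cF(z)\in\cR$ is the restriction of $d^{-1}\widehat z$ to $\Lambda$.

By Proposition \ref{prop:free}, the function $d\,\one_{UJ}=\widehat{\one_J}=\sum_{\sigma\in W_\cF}\widehat{T_\sigma}$ is supported on $W_\cF$. In view of \eqref{eq:meet}, the restriction of $r\cdot\one_{UJ}$ to $\Lambda$ is therefore $r$, for every $r\in\cR$.

Now let $r\in\cR^{\dot W}$. By Proposition \ref{prop:central} and Lemma \ref{lem:level}(i), $\Bern(r)*\one_J$ lies in $Z(\cH_J)$. By \eqref{eq:theta}, its image in $\cM$ is $d\,r\cdot\one_{UJ}$. Hence
\begin{equation}\label{eq:section}
\Sat_\cF\big(\Bern(r)*\one_J\big)=r .
\end{equation}

\subsection{The transform of a central element}

\begin{proposition}\label{prop:orbit}
If $z\in Z(\cH_J)$ is nonzero, then the support of $\Sat_\cF(z)$ contains a $W$-orbit. In particular, it meets $\Lambda^-$.
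\end{proposition}
\begin{proof}
Let $y\in\tW$ be maximal in the support of $z$ for the Bruhat order. Let $\Sigma$ be the finite set of elements that are $\le$ some element of that support. By Lemma \ref{lem:lead}, for every $g\in\tW$,
\begin{equation}\label{eq:supports}
\operatorname{supp}(T_g*z)\subset g\Sigma,\qquad
\operatorname{supp}(z*T_g)\subset\Sigma g,\qquad
(z*T_g)(yg)\in A^\times z(y).
\end{equation}

If $x\in\tW\setminus\Lambda$ has image $\bar x$ in $W$, its conjugates $t^nxt^{-n}=(t\,\bar x(t)^{-1})^nx$, for $n\in\Z$, are pairwise distinct by \eqref{eq:regular}. So they leave any finite set as $n\to\pm\infty$. Fix $w\in W$. By this remark, \eqref{eq:meet} and Lemma \ref{lem:limit}, we can choose $g=wt^n$ with $n$ so large that
\begin{enumerate}
\item[(a)] $g\sigma g^{-1}\notin y^{-1}\Sigma$ for every $\sigma\in W_\cF\setminus\{1\}$;
\item[(b)] $g^{-1}(\sigma y)g\notin\Sigma$ for every $\sigma\in W_\cF$ with $\sigma y\notin\Lambda$;
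\item[(c)] $(T_g*z)(gx)=\widehat z(x)$ for every $x\in\Sigma$.
\end{enumerate}

Evaluate the identity $z*T_g*\one_J=\one_J*T_g*z$ of Lemma \ref{lem:level}(ii) at the point $yg$. By Lemma \ref{lem:average},
\[
\sum_{\sigma\in W_\cF}e_\sigma\,(z*T_g)(yg\sigma)=\sum_{\sigma\in W_\cF}e'_\sigma\,(T_g*z)(\sigma yg).
\]
By \eqref{eq:supports} and (a), only $\sigma=1$ contributes on the left. So the left side is a unit times $z(y)$, and is nonzero. Hence $(T_g*z)(\sigma yg)\ne0$ for some $\sigma\in W_\cF$. Put $\lambda=\sigma y$. Then $g^{-1}\lambda g\in\Sigma$ by \eqref{eq:supports}, so $\lambda\in\Lambda$ by (b). It follows that $g^{-1}\lambda g=w^{-1}(\lambda)$, and (c) gives
\[
\widehat z\big(w^{-1}(\lambda)\big)=(T_g*z)(\lambda g)\neq0 .
\]
By \eqref{eq:meet}, $\lambda$ is the only element of $W_\cF\,y\cap\Lambda$, so it does not depend on $w$. Thus $\widehat z$ is nonzero at every point of the $W$-orbit of $\lambda$, and so is $\Sat_\cF(z)$.
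\end{proof}

\section{Centers of parahoric--Hecke algebras}

\subsection{The center}

\begin{proof}[Proof of Theorem \ref{thm:center}]
By Proposition \ref{prop:central} and Lemma \ref{lem:level}(i), the map $r\mapsto\Bern(r)*\one_J$ is an algebra homomorphism $\cR^{\dot W}\to Z(\cH_J)$. By \eqref{eq:section}, $\Sat_\cF$ is a left inverse. It remains to prove surjectivity.

Let $z\in Z(\cH_J)$. Write $\Sat_\cF(z)=\sum_{m\in\Lambda}a_m\,m$, and put $r=\sum_{m\in\Lambda^-}a_mr_m$. The central element $z-\Bern(r)*\one_J$ has transform $\Sat_\cF(z)-r$, whose support misses $\Lambda^-$. By Proposition \ref{prop:orbit}, that element is zero.
\end{proof}

\subsection{Compatibility}

\begin{proof}[Proof of Theorem \ref{thm:compat}]
For $r\in\cR^{\dot W}$ we have $(\Bern(r)*\one_{J'})*_{J'}\one_J=\Bern(r)*\one_J$. The assertions about the diagram now follow from Theorem \ref{thm:center}, applied to $\fa$, $\cF'$ and $\cF$.

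Let $\cF=\{a_\circ\}$. Then $G=UMJ$ by (BT1) and (BT2), so a function on $U\backslash G/J$ is determined by its restriction to $\Lambda$. Therefore $\one_{UJ}*_Jh=\Sat_\cF(h)\cdot\one_{UJ}$ for every $h\in\cH_J$, and this equation characterizes $\Sat_\cF(h)$. It shows that $\Sat_\cF\colon\cH_J\to\cR$ is multiplicative. Together with \eqref{eq:hat} and Proposition \ref{prop:free}, it also shows that $\Sat_\cF$ is injective. So $\cH_J$ is commutative.
\end{proof}

\subsection{Coefficients in \texorpdfstring{$\Z$}{Z}}

Take $A=\Z[q^{-1}]$. The following lemma is a form of the integrality of Vign\'eras's Bernstein basis \cite{Vig16}. We include the usual argument by alcove walks; compare \cite{Gor07}.

\begin{lemma}\label{lem:integral}
If $m\in\Lambda^-$ and $w\in W$, then $c(m,w)\in\Z$ and $\Bern(\dot w(m))\in\cH_I(\Z)$.
\end{lemma}
\begin{proof}
Let $\lambda=w(m)=\tau s_1\cdots s_k$ be a reduced expression. For large $n$, Lemma \ref{lem:diag} gives $\Bern(\lambda)=T_{t^n}^{-1}*T_{t^n\lambda}$. By (BT3) we always have $T_{xs}=T_x*T_s^{\pm1}$, so
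\[
\Bern(\lambda)=T_\tau*T_{s_1}^{\epsilon_1}*\cdots*T_{s_k}^{\epsilon_k},\qquad\epsilon_i=\pm1 .
\]
Let $Q$ be the product of the $q_{s_i}$ with $\epsilon_i=-1$. Since $q_sT_s^{-1}=T_s-(q_s-1)T_1$, we have $Q\,\Bern(\lambda)\in\cH_I(\Z)$. It remains to show that $Q=c(m,w)$.

Integration over $G$ is a ring homomorphism $\deg\colon\cH\to A$ with $\deg T_x=q_x$, so $\deg\Bern(\lambda)=q_\lambda/Q^2$. With $I'=w^{-1}Iw$, (BT4) gives
\[
q_\lambda=|I'mI'/I'|=[\,I'\cap U:m(I'\cap U)m^{-1}\,]=\delta(m)^{-1}.
\]
The case $w=1$ shows that $\deg\circ\,\Bern=\delta^{-1}$ on $\Lambda^-$, and hence on $\Lambda$. Therefore $Q^2=\delta(\lambda)/\delta(m)=c(m,w)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
By Lemma \ref{lem:integral}, the central elements $\Bern(r_m)*\one_J$ are $\Z$-valued. Conversely, any $z\in Z(\cH_J(\Z))$ is central in $\cH_J(\Z[q^{-1}])$. Its coordinates in the basis of Theorem \ref{thm:center} are the antidominant coefficients of $\Sat_\cF(z)$, which are integers. Finally, the $r_m$ lie in $\Z[\Lambda]$ by Lemma \ref{lem:integral}, so they form a $\Z$-basis of its dot-invariant elements.
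\end{proof}

\end{document}
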